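# Direct Completeness Proofs for Propositional Bundled Modalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bundled modality packs a compound modal notion into one primitive operator. Ding and Yang axiomatized "someone knows" over $S5$-models, "disagreement within group" over $KD45$-models, and "belief without knowledge" over $S4.2$- and $S4F$-models. Their proofs build a neighborhood model from maximal filters, show that each axiom is canonical, and then represent the result by a Kripke model. We prove the same strong completeness theorems, for the same systems, by defining Kripke models directly. For the group modalities, a finite counting argument gives explicit formulas for the agents' information, and agents are related by equality of information. For belief without knowledge, we recover the knowledge sets and use the ordinary canonical relation. We also give a short proof of completeness for core convex neighborhood models.

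## 1 Introduction

A *bundled modality* is a primitive operator whose truth condition combines several ordinary modalities. The component modalities are missing from the language, so a completeness proof has to reconstruct them from the bundle.

The classical example is non-contingency [8]. More recent ones include someone knows [1, 3] and disagreement between two agents [2]. Ding and Yang [4] developed a general theory of such operators, culminating in strong completeness theorems for four systems: $\mathbf{SKS5}(A)$, $\mathbf{DGD45}(A)$, $\mathbf{MBS4.2}$ and $\mathbf{MBS4F}$.

Their proofs, the only ones known to us, have three stages. First, maximal coherent filters are used to build a canonical neighborhood model, generalizing [3]. Second, each axiom is shown to impose a property on that model. This takes ten separate arguments, several of which enumerate filters and apply the infinite pigeonhole principle. Third, the neighborhood model is represented by a Kripke model, which for the group modalities requires a recursive unraveling.

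Our aim is to prove these theorems without any of the three stages. Suppose ${\circ}$ means "someone knows" and $a$ is the only agent who knows $\alpha$. Then $a$ knows $\phi$ exactly when ${\circ}(\alpha\wedge\phi)$ holds. We show that formulas playing the role of $\alpha$ can be found by taking a longest list of a certain kind, of length at most $|A|$. The introspection axioms then apply directly, with $\alpha$ as a parameter. For belief without knowledge, we take the known formulas to be the believed ones that are not merely believed. Beyond propositional logic, the completeness proofs use only Lindenbaum's Lemma.

Several ingredients have precedents. The systems and the use of convexity come from [4], as do the shape of the model in Section 4.2 and, in essence, the axiom instances in Lemmas 4.1 and 4.2. Defining a box from a bundle and a parameter is the *almost-definability* idea of Fan, Wang and van Ditmarsch [5]. The longest-list argument is modeled on the standard argument for Goldie's uniform dimension [6].

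Section 2 fixes the semantics and the systems. Section 3 proves the counting lemma and the neighborhood completeness theorem of [4]. Section 4 proves the main results, Theorems 4.6 and 4.11, and Section 5 concludes. Soundness is checked in Appendix A. Appendix B treats the remaining theorem of [4], the Hennessy-Milner theorem. Its original proof is already short, and there we only streamline the bookkeeping.

## 2 Language and Semantics

Fix a countable set $\mathbf P$ of propositional letters and a finite set $A$ of $n\ge1$ agents.

**Definition 2.1 (Language).** Formulas are given by
$$\phi::=p\mid\top\mid\neg\phi\mid(\phi\wedge\phi)\mid{\circ}\phi\qquad(p\in\mathbf P).$$
We write ${\bullet}\phi$ for ${\circ}\neg\phi$.

**Definition 2.2 (Bundled Semantics).** On Kripke models, with $\Box_a,\Box,\Diamond$ read as usual in the metalanguage, ${\circ}\phi$ has one of three truth conditions:

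| Semantics | Model | ${\circ}\phi$ holds iff |
|---|---|---|
| $\mathtt{SK}$ | $(W,\{R_a\}_{a\in A},V)$ | $\Box_a\phi$ for some $a\in A$ |
| $\mathtt{DG}$ | $(W,\{R_a\}_{a\in A},V)$ | $\Box_a\phi$ and $\Box_b\neg\phi$ for some $a,b\in A$ |
| $\mathtt{MB}$ | $(W,R,V)$ | $\Diamond\Box\phi$ and not $\Box\phi$ |

In an $S5$-model each $R_a$ is an equivalence relation. In a $KD45$-model each $R_a$ is serial, transitive and Euclidean. In an $S4.2$-model $R$ is reflexive and transitive, and any two successors of a world have a common successor. In an $S4F$-model $R=(W\setminus X)^2\cup(W\times X)$ for some $X\subseteq W$, so it is also an $S4.2$-model. On these last two classes, $\Box$ is read as knowledge and $\Diamond\Box$ as belief [9].

A *convex modal logic* is a set of formulas that contains the tautologies and
$$\mathtt{CONV}:\quad{\circ}(\phi\wedge\psi)\wedge{\circ}(\phi\vee\chi)\to{\circ}\phi,$$
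and is closed under modus ponens, uniform substitution, and the rule $\mathtt{RE}$: from $\phi\leftrightarrow\psi$ infer ${\circ}\phi\leftrightarrow{\circ}\psi$. The least one is $\mathbf{CONV}$. We use $\mathtt{RE}$ without mention. The further axioms of [4] that we need are these:

| Name | Axiom |
|---|---|
| $\mathtt N$ | ${\circ}\top$ |
| $\mathtt D$ | $\neg{\circ}\bot$ |
| $\mathtt T$ | ${\circ}\phi\to\phi$ |
| $\mathtt{EQU}$ | ${\circ}\phi\to{\circ}\neg\phi$ |
| $\mathtt C^m$ | $\bigwedge_{0\le i\le m}{\circ}\phi_i\to\bigvee_{0\le i<j\le m}{\circ}(\phi_i\wedge\phi_j)$ |
| $\mathtt 4'$ | ${\circ}\phi\to{\circ}\big(\phi\wedge({\circ}(\phi\vee\psi)\to{\circ}\phi)\big)$ |
| $\mathtt{5C}^{n-1}$ | ${\circ}\phi\wedge\bigwedge_{1\le i\le n}\neg{\circ}(\phi\wedge\psi_i)\to{\circ}\big(\phi\wedge(\bigwedge_{1\le i\le n}{\circ}\psi_i\to\bigvee_{1\le i<j\le n}{\circ}(\psi_i\wedge\psi_j))\big)$ |
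| $\mathtt{DE}$ | ${\circ}\phi\to{\circ}(\phi\wedge\neg{\circ}\psi)$ |

Six more are stated in [4] with ${\bullet}$. Replacing $\phi,\psi$ by their negations gives the equivalent forms on the right, which we use for completeness.

| Name | Axiom | Equivalent form |
|---|---|---|
| $\mathtt D_\bullet$ | $\neg{\bullet}\bot$ | $\neg{\circ}\top$ |
| $\mathtt{DIV}^1_\bullet$ | ${\bullet}(\phi\vee\psi)\to{\bullet}\phi\vee{\bullet}\psi$ | ${\circ}(\phi\wedge\psi)\to{\circ}\phi\vee{\circ}\psi$ |
| $\mathtt T^{\mathrm{op}}_\bullet$ | $\phi\wedge{\bullet}(\phi\vee\psi)\to{\bullet}\phi$ | $\neg\phi\wedge{\circ}(\phi\wedge\psi)\to{\circ}\phi$ |
| $\mathtt 4''_\bullet$ | ${\bullet}\phi\wedge{\bullet}(\phi\vee\psi)\to{\bullet}(\phi\wedge{\bullet}(\phi\vee\psi))$ | ${\circ}\phi\wedge{\circ}(\phi\wedge\psi)\to{\circ}(\phi\vee\neg{\circ}(\phi\wedge\psi))$ |
| $\mathtt 4'''_\bullet$ | ${\bullet}\phi\wedge{\bullet}\psi\to{\bullet}(\phi\wedge{\bullet}\psi)$ | ${\circ}\phi\wedge{\circ}\psi\to{\circ}(\phi\vee\neg{\circ}\psi)$ |
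| $\mathtt 5'''_\bullet$ | ${\bullet}\phi\wedge\neg{\bullet}\psi\to{\bullet}(\phi\wedge\neg{\bullet}\psi)$ | ${\circ}\phi\wedge\neg{\circ}\psi\to{\circ}(\phi\vee{\circ}\psi)$ |

**Definition 2.3 (Systems).**
$$\begin{aligned}
\mathbf{SKS5}(A)&=\mathbf{CONV}\oplus\{\mathtt N,\mathtt T,\mathtt C^n,\mathtt 4',\mathtt{5C}^{n-1}\},\\
\mathbf{DGD45}(A)&=\mathbf{CONV}\oplus\{\mathtt{EQU},\mathtt D,\mathtt C^n,\mathtt 4',\mathtt{5C}^{n-1}\},\\
\mathbf{MBS4.2}&=\mathbf{CONV}\oplus\{\mathtt D,\mathtt C^1,\mathtt{DE},\mathtt D_\bullet,\mathtt{DIV}^1_\bullet,\mathtt T^{\mathrm{op}}_\bullet,\mathtt 4''_\bullet,\mathtt 5'''_\bullet\}.
\end{aligned}$$
The system $\mathbf{MBS4F}$ has $\mathtt 4'''_\bullet$ in place of $\mathtt 4''_\bullet$. It extends $\mathbf{MBS4.2}$, since $\mathtt 4''_\bullet$ is an instance of $\mathtt 4'''_\bullet$.

For strong completeness it suffices to satisfy every maximally consistent set (MCS). One case can be settled at once.

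**Lemma 2.4.** *Under $\mathtt{DG}$ or $\mathtt{MB}$, an MCS containing no formula ${\circ}\phi$ is satisfied in a one-point reflexive model. Such a model belongs to all four classes above.*

*Proof.* Make exactly the letters in the MCS true. Every ${\circ}\phi$ is false at the point, so truth agrees with membership. ∎

## 3 Convex Modal Logics

Fix a convex modal logic $\mathbf L$. Write $\phi\le\psi$ for $\vdash_{\mathbf L}\phi\to\psi$, and let ${\uparrow}U$ be the upward closure of a set $U$ under $\le$. A *filter* is an upward closed set that contains $\top$ and is closed under $\wedge$. It is *proper* if it omits $\bot$. By Lindenbaum's Lemma, a filter is the intersection of the MCSs containing it, and a proper filter is contained in some MCS.

For an MCS $\Delta$, put $\Delta^\circ=\{\phi\mid{\circ}\phi\in\Delta\}$. The axiom $\mathtt{CONV}$ gives *convexity*:
$$\text{if }\alpha\le\phi\le\beta\text{ and }\alpha,\beta\in\Delta^\circ,\text{ then }\phi\in\Delta^\circ.$$
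Indeed, $\phi\wedge\alpha$ is equivalent to $\alpha$, and $\phi\vee\beta$ to $\beta$.

**Definition 3.1 (Cells).** For $\alpha\in\Delta^\circ$, let
$$\Delta/\alpha=\{\phi\mid\alpha\wedge\phi\in\Delta^\circ\}.$$
A *cell* is a filter of the form $\Delta/\alpha$, for any MCS $\Delta$ and any $\alpha\in\Delta^\circ$. A list $\alpha_1,\dots,\alpha_k$ of members of $\Delta^\circ$ is *separated in* $\Delta$ if $\alpha_i\wedge\alpha_j\notin\Delta^\circ$ whenever $i\ne j$.

Convexity has two immediate consequences.

- The set $\Delta/\alpha$, which contains $\top$, is upward closed. This is because $\phi\le\psi$ gives $\alpha\wedge\phi\le\alpha\wedge\psi\le\alpha$.
- A separated list stays separated when entries $\alpha_i$ are replaced by members $\alpha_i'\le\alpha_i$ of $\Delta^\circ$. This is because $\alpha_i'\wedge\alpha_j'\le\alpha_i\wedge\alpha_j\le\alpha_i$. We call this *shrinking*.

**Lemma 3.2 (Decomposition).** *Suppose $\mathbf L$ contains $\mathtt C^n$. Every MCS $\Delta$ has a longest separated list $\alpha_1,\dots,\alpha_k$, with $0\le k\le n$. For any such list, each $\Delta/\alpha_i$ is a cell, and*
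$${\uparrow}\Delta^\circ=\Delta/\alpha_1\cup\dots\cup\Delta/\alpha_k.$$

*Proof.* The axiom $\mathtt C^n$ rules out separated lists of length $n+1$ or more.

Let $\phi,\psi\in\Delta/\alpha_i$, and replace $\alpha_i$ by the two entries $\alpha_i\wedge\phi$ and $\alpha_i\wedge\psi$. The new list is too long to be separated. By shrinking, the offending pair must be the two new entries. Hence $\alpha_i\wedge\phi\wedge\psi\in\Delta^\circ$, and $\Delta/\alpha_i$ is a filter.

Appending any $\phi\in\Delta^\circ$ to the original list also destroys separation, so $\phi$ lies in some $\Delta/\alpha_i$. The union is upward closed, so it contains ${\uparrow}\Delta^\circ$. The reverse inclusion holds because $\alpha_i\wedge\phi\le\phi$. ∎

### 3.1 Convex Neighborhood Semantics

The case studies do not depend on this subsection. We include it because the neighborhood theorem of [4] can also be proved without maximal filters.

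A *convex neighborhood model* is $(W,N^+,N^-,V)$, where $N^+,N^-:W\to\wp(\wp(W))$. Here ${\circ}\phi$ holds at $w$ iff the truth set $|\phi|$ includes a member of $N^+(w)$ and is disjoint from a member of $N^-(w)$. The model is a *core model* if, for each $w$, both families are antichains under $\subseteq$, and every member of either family is disjoint from some member of the other.

**Theorem 3.3.** *$\mathbf{CONV}$ is sound and strongly complete for all convex neighborhood models, and for core models.*

*Proof.* A positive witness for ${\circ}(\phi\wedge\psi)$ and a negative witness for ${\circ}(\phi\vee\chi)$ together witness ${\circ}\phi$. This gives soundness.

For completeness, take as worlds all pairs $(\Delta,\chi)$ of an MCS and a formula, with $p$ true iff $p\in\Delta$. Put
$$X_\alpha=\{(\Theta,\alpha)\mid\alpha\in\Theta\},\qquad Y_\alpha=\{(\Theta,\alpha)\mid\alpha\notin\Theta\}.$$
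At $(\Delta,\chi)$, let $N^+=\{X_\alpha\mid\alpha\in\Delta^\circ\}$ and $N^-=\{Y_\alpha\mid\alpha\in\Delta^\circ\}$. If either family contains $\emptyset$, replace it by $\{\emptyset\}$. This does not affect truth.

Distinct members of a family are disjoint, so both families are antichains. Also $X_\alpha\cap Y_\alpha=\emptyset$, and $\emptyset$ is disjoint from every set. So the model is a core model.

We show by induction that $\phi$ holds at $(\Delta,\chi)$ iff $\phi\in\Delta$. Given this for $\phi$, we have $X_\alpha\subseteq|\phi|$ iff $\alpha\le\phi$, and $Y_\beta\cap|\phi|=\emptyset$ iff $\phi\le\beta$. Thus ${\circ}\phi$ holds at $(\Delta,\chi)$ iff $\phi$ lies between two members of $\Delta^\circ$. By convexity, this means ${\circ}\phi\in\Delta$. ∎

## 4 Case Studies

### 4.1 Someone Knows and Disagreement within Group

Let $\mathbf L$ be $\mathbf{SKS5}(A)$ or $\mathbf{DGD45}(A)$; we call these the $\mathtt{SK}$ case and the $\mathtt{DG}$ case. Both logics prove $\neg{\circ}\bot$, so all cells are proper. For a set $U$ of formulas, define
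$$\langle U\rangle=\begin{cases}U&\text{in the }\mathtt{SK}\text{ case},\\ \{\phi\mid\phi\in U\text{ and }\neg\phi\in U\}&\text{in the }\mathtt{DG}\text{ case}.\end{cases}$$
If $U$ collects the formulas that some agent knows or believes at a world, then $\langle U\rangle$ collects the $\phi$ for which ${\circ}\phi$ holds there.

The next two lemmas say that a cell contained in an MCS can serve as one agent's information at that MCS. Each uses one introspection axiom once.

**Lemma 4.1.** *Let $\Theta$ be an MCS, and let $F$ be empty or a cell contained in $\Theta$. Then $\langle F\cup{\uparrow}\Theta^\circ\rangle=\Theta^\circ$.*

*Proof.* Put $U=F\cup{\uparrow}\Theta^\circ$. We claim that
$$\text{if }\phi\in U\text{ and }\phi\le\psi\in\Theta^\circ,\text{ then }\phi\in\Theta^\circ.\tag{1}$$
For $\phi\in{\uparrow}\Theta^\circ$, this is convexity. For $\phi\in F=\Delta/\alpha$, put $\theta=\alpha\wedge\phi\in\Delta^\circ$. Since $\theta\vee\psi$ is equivalent to $\psi$, the axiom $\mathtt 4'$ gives $\theta\wedge({\circ}\psi\to{\circ}\theta)\in\Delta^\circ$. Thus $\phi\wedge({\circ}\psi\to{\circ}\theta)\in F\subseteq\Theta$, and so $\theta\in\Theta^\circ$. Convexity applied to $\theta\le\phi\le\psi$ proves (1).

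In the $\mathtt{SK}$ case $\top\in\Theta^\circ$, so (1) gives $U=\Theta^\circ$.

In the $\mathtt{DG}$ case $\Theta^\circ$ is closed under negation, so $\Theta^\circ\subseteq\langle U\rangle$. Conversely, suppose $\phi,\neg\phi\in U$. They are not both in $F$, so one of them lies above some $\beta\in\Theta^\circ$. The other then lies below $\neg\beta\in\Theta^\circ$, and belongs to $\Theta^\circ$ by (1). By $\mathtt{EQU}$, both do. ∎

**Lemma 4.2.** *If a cell $F$ is contained in an MCS $\Theta$, then $F\cup{\uparrow}\Theta^\circ$ is the union of $F$ and at most $n-1$ further cells.*

*Proof.* Write $F=\Delta/\alpha$, and let $\beta_1,\dots,\beta_k$ be a longest separated list in $\Theta$. By Lemma 3.2, we are done if $k<n$ or if some $\Theta/\beta_i$ is contained in $F$.

Otherwise $k=n$, and we can choose $\gamma_i\in(\Theta/\beta_i)\setminus F$ for each $i$. The formulas $\psi_i=\beta_i\wedge\gamma_i$ are separated in $\Theta$, by shrinking. None of them is in $F$, so $\neg{\circ}(\alpha\wedge\psi_i)\in\Delta$ for all $i$. Now $\mathtt{5C}^{n-1}$, with $\alpha$ for $\phi$, says that
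$$\Big(\bigwedge_i{\circ}\psi_i\to\bigvee_{i<j}{\circ}(\psi_i\wedge\psi_j)\Big)\in\Delta/\alpha\subseteq\Theta.$$
This contradicts separation. ∎

**Definition 4.3 (Canonical Model).** A world is a pair $(\Delta,f)$, where $\Delta$ is an MCS and $f$ assigns a cell to each agent so that
$$\Big\langle\bigcup_{a\in A}f(a)\Big\rangle=\Delta^\circ.$$
A letter $p$ is true at $(\Delta,f)$ iff $p\in\Delta$. The relations are
$$(\Delta,f)\;R_a\;(\Theta,g)\iff f(a)=g(a)\subseteq\Theta.$$

**Lemma 4.4 (Existence).**

1. *Every MCS $\Gamma$ with $\Gamma^\circ\ne\emptyset$ is the first coordinate of a world.*
2. *The first coordinates of the $R_a$-successors of $(\Delta,f)$ are exactly the MCSs containing $f(a)$.*

*Proof.* For the first part, Lemma 3.2 writes ${\uparrow}\Gamma^\circ$ as a union of at least one and at most $n$ cells. Assign all of them to the agents, with repetitions if necessary. Lemma 4.1 with $F=\emptyset$ shows that the result is a world.

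For the second part, one inclusion holds by definition. For the other, let $F=f(a)\subseteq\Theta$. Give $F$ to $a$, give the further cells of Lemma 4.2 to distinct other agents, and give $F$ to any agents left over. By Lemma 4.1 the result is a world, and it is an $R_a$-successor of $(\Delta,f)$. ∎

**Lemma 4.5 (Truth).** *A formula holds at $(\Delta,f)$ iff it belongs to $\Delta$.*

*Proof.* Only the inductive step for ${\circ}\phi$ needs comment. By Lemma 4.4(2), the induction hypothesis and Lindenbaum's Lemma, $\Box_a\phi$ holds at $(\Delta,f)$ iff $\phi\in f(a)$. The same holds for $\neg\phi$. Hence ${\circ}\phi$ holds iff $\phi\in\langle\bigcup_af(a)\rangle=\Delta^\circ$. ∎

**Theorem 4.6.** *$\mathbf{SKS5}(A)$ is sound and strongly complete for $S5$-models under $\mathtt{SK}$. $\mathbf{DGD45}(A)$ is sound and strongly complete for $KD45$-models under $\mathtt{DG}$.*

*Proof.* Soundness is in Appendix A.

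The $R_a$-successors of $(\Delta,f)$ depend only on $f(a)$, and each of them has the same cell at $a$. So $R_a$ is transitive and Euclidean. It is serial by Lemma 4.4(2), because cells are proper. In the $\mathtt{SK}$ case, $f(a)\subseteq\Delta^\circ\subseteq\Delta$ by $\mathtt T$, so $R_a$ is also reflexive.

By Lemmas 4.4(1) and 4.5, this model satisfies every MCS $\Gamma$ with $\Gamma^\circ\ne\emptyset$. The case $\Gamma^\circ=\emptyset$ is excluded by $\mathtt N$ for $\mathtt{SK}$, and is covered by Lemma 2.4 for $\mathtt{DG}$. ∎

### 4.2 Belief without Knowledge

Let $\mathbf L$ be $\mathbf{MBS4.2}$ or $\mathbf{MBS4F}$, and fix an MCS $\Gamma$ with $\Gamma^\circ\ne\emptyset$. Beliefs do not change along $R$ in an $S4.2$-model, so we use one belief set throughout.

**Definition 4.7 (Canonical Model).** For MCSs $\Delta$ and $\Theta$, put
$$B={\uparrow}\Gamma^\circ,\qquad K_\Delta=B\setminus\Delta^\circ,\qquad \Delta\,R\,\Theta\iff K_\Delta\subseteq\Theta.$$
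The model has domain $W=\{\Delta\mid\Gamma\,R\,\Delta\}$ and the restriction of $R$ to $W$. A letter $p$ is true at $\Delta$ iff $p\in\Delta$.

By $\mathtt C^1$ and $\mathtt D$, the set $B$ is a proper filter. By $\mathtt{DE}$, it contains every formula $\neg{\circ}\psi$. Moreover,
$$\text{if }\xi\in\Gamma^\circ\text{ and }\phi\in B,\text{ then }\xi\wedge\phi\in\Gamma^\circ,\tag{2}$$
because $\xi\wedge\phi$ lies in ${\uparrow}\Gamma^\circ$ and below $\xi$. Finally, by $\mathtt D_\bullet$, no set $\Delta^\circ$ contains a theorem.

**Lemma 4.8.**

1. *If $\Delta\,R\,\Theta$, then $\Theta^\circ\subseteq\Delta^\circ$. Hence $R$ is transitive.*
2. *If $\phi,\xi\in B$ and ${\circ}(\xi\wedge\phi)\le\xi$, then $\xi$ belongs to every member of $W$.*

*Proof.* For the first part, let $\psi\notin\Delta^\circ$. If $\neg{\circ}\psi$ were in $\Delta^\circ$, then $\mathtt 5'''_\bullet$ would put the theorem $\neg{\circ}\psi\vee{\circ}\psi$ in $\Delta^\circ$. So $\neg{\circ}\psi\in K_\Delta\subseteq\Theta$, that is, $\psi\notin\Theta^\circ$. It follows that $K_\Delta\subseteq K_\Theta$, which gives transitivity.

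For the second part, if $\xi$ were in $\Gamma^\circ$, then (2) and $\mathtt 4''_\bullet$ would put the theorem $\xi\vee\neg{\circ}(\xi\wedge\phi)$ in $\Gamma^\circ$. So $\xi\in K_\Gamma$. ∎

**Lemma 4.9.** *We have $\Gamma\in W$. For every $\Delta\in W$, the set $K_\Delta$ is a filter contained in $\Delta$.*

*Proof.* Let $\phi\in K_\Gamma$, and take any $\alpha\in\Gamma^\circ$. By (2), $\phi\wedge\alpha\in\Gamma^\circ$. Since $\phi\notin\Gamma^\circ$, the axiom $\mathtt T^{\mathrm{op}}_\bullet$ gives $\phi\in\Gamma$. Hence $\Gamma\in W$.

Now let $\Delta\in W$. The set $K_\Delta$ contains $\top$ by $\mathtt D_\bullet$, and it is closed under $\wedge$ by $\mathtt{DIV}^1_\bullet$. Given $\phi\in K_\Delta$, we apply Lemma 4.8(2) twice.

- Take $\xi=\phi\vee{\circ}\phi\in B$. Since $\xi\wedge\phi$ is equivalent to $\phi$, we have ${\circ}(\xi\wedge\phi)\le\xi$. So $\xi\in\Delta$, and therefore $\phi\in\Delta$.
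- For $\psi\ge\phi$, take $\xi=\neg{\circ}\psi\vee{\circ}\phi\in B$. Convexity applied to $\xi\wedge\phi\le\phi\le\psi$ gives ${\circ}(\xi\wedge\phi)\le\xi$. So $\xi\in\Delta$, and therefore $\psi\in B\setminus\Delta^\circ=K_\Delta$. ∎

**Lemma 4.10.** *The canonical model is an $S4.2$-model, and an $S4F$-model when $\mathbf L=\mathbf{MBS4F}$. A formula holds at $\Delta\in W$ iff it belongs to $\Delta$.*

*Proof.* By Lemmas 4.8 and 4.9, $R$ is transitive and reflexive on $W$. Let $X$ be the non-empty set of MCSs containing $B$. Since $K_\Delta\subseteq B$, every $\Delta$ sees all of $X$. So $X\subseteq W$, and we have an $S4.2$-model. For $\Theta\in X$ we have $\Theta^\circ=\emptyset$, because $B$ contains every $\neg{\circ}\psi$. Thus $K_\Theta=B$, and $\Theta$ sees exactly $X$.

Suppose $\mathbf L=\mathbf{MBS4F}$. Let $\Delta\in W\setminus X$, and choose $\phi\in B\setminus\Delta$. Given $\psi\in\Gamma^\circ$, put $\xi=\phi\vee{\circ}\psi\in B$. If $\xi$ were in $\Gamma^\circ$, then $\mathtt 4'''_\bullet$ would put the theorem $\xi\vee\neg{\circ}\psi$ in $\Gamma^\circ$. So $\xi\in K_\Gamma\subseteq\Delta$, and hence $\psi\in\Delta^\circ$. This shows $K_\Delta\subseteq K_\Gamma$, so $\Delta$ sees all of $W$. Therefore $R=(W\setminus X)^2\cup(W\times X)$ on $W$.

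For the last claim we use induction, and consider ${\circ}\phi$. By transitivity, every MCS containing $K_\Delta$ lies in $W$. So, by the induction hypothesis and Lindenbaum's Lemma, $\Box\phi$ holds at $\Delta$ iff $\phi\in K_\Delta$. Every $K_\Theta$ is contained in $B$, with equality on $X$, so $\Diamond\Box\phi$ holds iff $\phi\in B$. Thus ${\circ}\phi$ holds at $\Delta$ iff $\phi\in B\setminus K_\Delta$. This set is $\Delta^\circ$, since $\Delta^\circ\subseteq\Gamma^\circ\subseteq B$ by Lemma 4.8(1). ∎

**Theorem 4.11.** *Under $\mathtt{MB}$, $\mathbf{MBS4.2}$ is sound and strongly complete for $S4.2$-models, and $\mathbf{MBS4F}$ is sound and strongly complete for $S4F$-models.*

*Proof.* Soundness is in Appendix A. An MCS $\Gamma$ is satisfied in a model of the required kind by Lemma 2.4 if $\Gamma^\circ=\emptyset$, and by Lemmas 4.9 and 4.10 otherwise. ∎

## 5 Conclusion

We have proved the completeness theorems of [4] with the systems and model classes unchanged. A longest finite list replaces the maximal filters, and labeling an MCS with cells replaces the unraveling. The axioms are applied directly, so no neighborhood frame conditions or representation lemmas are needed.

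The route of [4] yields something that ours does not, namely canonicity results for the individual axioms, which can be combined freely. It would be interesting to know whether cells can be adapted to infinite groups of agents, where longest separated lists need not exist.

## Appendix A. Soundness

The rules preserve validity, so we check the axioms.

**The group modalities.** Say that $a$ *supports* $\phi$ at $w$ if $\phi$ holds throughout $R_a(w)$. Under both semantics, ${\circ}\phi$ requires a supporter of $\phi$. Conversely:

> $(*)$ If ${\circ}\phi$ holds at $w$, $\chi$ implies $\phi$, and $\chi$ has a supporter at $w$, then ${\circ}\chi$ holds at $w$.

Under $\mathtt{DG}$, this is because a supporter of $\neg\phi$ also supports $\neg\chi$.

The axioms $\mathtt N$ and $\mathtt{EQU}$ are immediate for their respective semantics. Reflexivity gives $\mathtt T$, and seriality gives $\mathtt D$. The axiom $\mathtt{CONV}$ follows from $(*)$, since a supporter of $\phi\wedge\psi$ supports $\phi$. So does $\mathtt C^n$, since two of the $n+1$ formulas share a supporter.

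For the other two axioms, let ${\circ}\phi$ hold at $w$, let $a$ support $\phi$ there, and let $v\in R_a(w)$. Then $R_a(v)=R_a(w)$. By $(*)$, it suffices to verify the inner implication of each axiom at $v$.

- For $\mathtt 4'$: the agent $a$ supports $\phi$ at $v$, so $(*)$ gives ${\circ}(\phi\vee\psi)\to{\circ}\phi$ there.
- For $\mathtt{5C}^{n-1}$: the antecedent and $(*)$ show that $a$ supports no $\psi_i$ at $w$, hence none at $v$. If all $n$ formulas ${\circ}\psi_i$ hold at $v$, then two of the $\psi_i$ share a supporter among the other $n-1$ agents, and $(*)$ applies.

**Belief without knowledge.** Say that $\phi$ is *believed* at $w$ if $\Diamond\Box\phi$ holds there. In an $S4.2$-model, belief is consistent by reflexivity, and it is closed under consequence. By transitivity and the existence of common successors, it is closed under conjunction, and it is the same at $w$ and at each successor of $w$. Also, $\Box\phi$ implies that $\phi$ is believed, and if $\phi$ is believed then so is $\Box\phi$.

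Now ${\circ}\phi$ says that $\phi$ is believed and $\Diamond\neg\phi$ holds, while ${\bullet}\phi$ says that $\neg\phi$ is believed and $\Diamond\phi$ holds. This gives $\mathtt{CONV}$, $\mathtt D$, $\mathtt C^1$, $\mathtt D_\bullet$ and $\mathtt{DIV}^1_\bullet$ at once, and $\mathtt T^{\mathrm{op}}_\bullet$ by reflexivity.

For $\mathtt{DE}$, it suffices that $\neg{\circ}\psi$ is always believed. If $\psi$ is believed, then so is $\Box\psi$, which implies $\neg{\circ}\psi$. If $\psi$ is not believed, then ${\circ}\psi$ fails at every successor.

The remaining axioms have the form ${\bullet}\phi\wedge\eta\to{\bullet}(\phi\wedge\eta)$. Assume the antecedent at $w$, and choose a successor $v$ satisfying $\phi$. It suffices to show that $\eta$ holds at $v$. Recall that $v$ and $w$ have the same beliefs.

- For $\eta={\bullet}(\phi\vee\psi)$: the world $v$ sees itself and satisfies $\phi\vee\psi$.
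- For $\eta=\neg{\bullet}\psi$: by transitivity, ${\bullet}\psi$ at $v$ would give ${\bullet}\psi$ at $w$.
- For $\eta={\bullet}\psi$ in an $S4F$-model: believed formulas hold throughout $X$, and $\neg\phi$ is believed. So $v\notin X$, and $v$ sees every world, including one satisfying $\psi$. ∎

## Appendix B. The Hennessy-Milner Theorem

In the general setting of [4], models carry relations $R_a$ of arbitrary finite arities, and bundles are terms
$$\tau::=(+)\mid(-)\mid\nabla_a(\vec\tau)\mid\Delta_a(\vec\tau).$$
Assume that the model is *image-finite*, meaning that each set $R_a(w)$ of successor tuples is finite. Unfolding $\tau$ at $w$ then gives a finite propositional formula, with one variable $x_u$ for each world $u$:
$$t(w,(+))=x_w,\qquad t(w,(-))=\neg x_w,$$
$$t(w,\nabla_a(\vec\tau))=\bigwedge_{\vec v\in R_a(w)}\bigvee_it(v_i,\tau_i),\qquad t(w,\Delta_a(\vec\tau))=\bigvee_{\vec v\in R_a(w)}\bigwedge_it(v_i,\tau_i).$$
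The $\tau$-semantics makes ${\circ}\phi$ true at $w$ iff the set $|\phi|$, read as an assignment, satisfies $t(w,\tau)$. The domain $D_w$, written $\mathtt{Dom}(w,\tau)$ in [4], is the finite set of worlds whose variables occur in $t(w,\tau)$.

The family $\mathtt{Nbh}(w,\tau)$ of [4] is obtained from the same recursion by making four replacements:

- $x_u$ by $\{(\{u\},\emptyset)\}$;
- $\neg x_u$ by $\{(\emptyset,\{u\})\}$;
- disjunction by union;
- conjunction by the operation that picks one pair from each family, in all possible ways, and takes coordinatewise unions.

This is the computation of a disjunctive normal form by distributivity, with each pair listing the positive and negative variables of one disjunct. Hence the *completion*
$$C_w=\{S\subseteq D_w\mid P\subseteq S\text{ and }Q\subseteq D_w\setminus S\text{ for some }(P,Q)\in\mathtt{Nbh}(w,\tau)\}$$
consists of the subsets of $D_w$ that satisfy $t(w,\tau)$. Therefore
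$${\circ}\phi\text{ holds at }w\iff|\phi|\cap D_w\in C_w.\tag{3}$$

Following [4], which adapts [7], call $X\subseteq D_w$ and $Y\subseteq D_v$ *$\mathcal Z$-coherent* if $\mathcal Z[X\cup Y]\cap D_w\subseteq X$ and $\mathcal Z[X\cup Y]\cap D_v\subseteq Y$. A relation $\mathcal Z$ is a *$\tau$-bisimulation* if, whenever $w\,\mathcal Z\,v$, the two worlds agree on letters, and $X\in C_w\iff Y\in C_v$ for all such coherent $X,Y$. Two pointed models are *$\tau$-bisimilar* if a $\tau$-bisimulation on their disjoint union relates their points.

**Theorem B.1.** *Two image-finite pointed models are $\tau$-bisimilar iff they satisfy the same formulas under the $\tau$-semantics.*

*Proof.* From (3) onward, this is the standard argument, as in [4]. We work in the disjoint union, where the formulas $t(w,\tau)$, and hence truth values, are unchanged.

Let $\mathcal Z$ be a $\tau$-bisimulation that preserves $\phi$, and let $w\,\mathcal Z\,v$. Then $|\phi|\cap D_w$ and $|\phi|\cap D_v$ are coherent, so $w$ and $v$ agree on ${\circ}\phi$ by (3). By induction, related worlds agree on all formulas.

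Conversely, let $\mathcal Z$ be modal equivalence, let $w\,\mathcal Z\,v$, and let $X,Y$ be coherent. Put $S=X\cup Y$ and $D=D_w\cup D_v$. Coherence and the reflexivity of $\mathcal Z$ give $S\cap D_w=X$ and $S\cap D_v=Y$. Coherence also shows that no $u\in S$ is equivalent to any $u'\in D\setminus S$, so we can choose $\delta_{u,u'}$ true at $u$ and false at $u'$. The formula
$$\phi=\bigvee_{u\in S}\ \bigwedge_{u'\in D\setminus S}\delta_{u,u'}$$
satisfies $|\phi|\cap D=S$. Since $w$ and $v$ agree on ${\circ}\phi$, (3) gives $X\in C_w\iff Y\in C_v$. ∎
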